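\documentclass[a4paper,12pt]{amsart}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\newtheorem*{theorem}{Theorem}

\begin{document}

\title[The lower bound in Nehari's theorem by a substitution]{The lower
bound in Nehari's theorem on the polydisc by a substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ortega-Cerd\`a and Seip showed that the constant in Nehari's theorem on
$\D^d$ is at least $(\pi^2/8)^{d/4}$ when $d$ is even. We obtain this
bound from a substitution that turns their symbol into a monomial without
increasing $H^2$ norms. The Cauchy--Schwarz inequality then replaces both
the Schur test and the tensor product argument of earlier proofs.
\end{abstract}

\maketitle

Helson \cite{Helbook,H} asked whether every bounded Hankel form on the
infinite-dimensional polydisc has a bounded symbol. Ortega-Cerd\`a and
Seip \cite{OS} showed that this is not so, by proving that the relevant
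constant on $\D^d$ grows at least exponentially with $d$. The purpose of
this note is to give a simpler proof of their estimate. We keep their
example and their concluding duality argument. What changes is the main
step, the bound for the norm of the Hankel form, which we reduce to the
inequality $k+1\le 2^k$.

We begin with the notation. Write $\D$ for the open unit disc and $\T$ for
its boundary. On a torus of any dimension, $\|\cdot\|_p$ and
$\langle\cdot,\cdot\rangle$ refer to Haar measure of total mass $1$. The
Hardy space $H^2(\D^d)$ is the closure in $L^2(\T^d)$ of the holomorphic
polynomials, and $P_+$ is the orthogonal projection onto it. For $\psi$ in
$H^2(\D^d)$, the norm $\|H_\psi\|$ of the Hankel form
$H_\psi(fg)=\langle fg,\psi\rangle$ is the supremum of $|H_\psi(fg)|$ over
holomorphic polynomials $f$ and $g$ with $\|f\|_2=\|g\|_2=1$. Let $C_d$ be
the least $C$ in $[1,\infty]$ such that
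\[
\inf\{\|\varphi\|_\infty:\ P_+\varphi=\psi\}\le C\,\|H_\psi\|
\]
for every nonzero bounded form $H_\psi$. Nehari \cite{Ne} proved that
$C_1=1$. The finiteness of $C_d$ for $d>1$ was asserted in \cite{FL,LT},
but a gap has since been found in the argument (see \cite{HTV}). Nothing
below depends on whether $C_d$ is finite.

\begin{theorem}[Ortega-Cerd\`a and Seip]
If $d$ is a positive even integer, then $C_d\ge(\pi^2/8)^{d/4}$.
\end{theorem}

The earlier proofs known to us analyze the matrix of $H_\psi$. In
\cite{OS}, following Helson \cite{H}, it is written as a multiplicative
Hankel matrix and submitted to a weighted Schur test. Brevig and Perfekt
\cite{BP} compute the singular values for a linear symbol and then prove
that a product of symbols in separate variables generates a tensor product
of operators; see also \cite{Ba}. Brevig \cite{Br} applies the same tensor
product lemma to a quadratic symbol and gets the larger bound
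$(5\pi/(\pi+6\sqrt3))^{d/2}$, which we do not recover. Our proof needs no
information about the matrix. It estimates one function at a time, and the
passage to a product $fg$ is automatic because substitutions are
multiplicative.

The substitution is a dilated form of Rudin's restriction to the diagonal,
and inequality \eqref{contraction} below is proved by his coefficient
argument \cite[Exercise 3.4.4(e)]{Ru}; see \cite{BGOS} for a recent
account. Bayart, Brevig, Haimi, Ortega-Cerd\`a, and Perfekt \cite{BBHOP}
tested diagonal restriction on $z_1+z_2$ to obtain counterexamples about
Carleson measures on the infinite-dimensional polydisc. They give the
diagonal its area measure, for which the ratio of the $L^1$ norms is
$\pi/3$. We use instead the circle of radius $1/\sqrt2$, which gives the
required ratio $\pi/\sqrt8$. The powers of this radius are the numbers that
serve as Schur weights in \cite{OS}.

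\begin{proof}[Proof of the theorem]
Let $d=2n$. For $f(z)=\sum_\alpha a_\alpha z^\alpha$ in $H^2(\D^d)$ and $w$
in $\T^n$, put
\[
Tf(w)=f\Big(\frac{w_1}{\sqrt2},\frac{w_1}{\sqrt2},\dots,
\frac{w_n}{\sqrt2},\frac{w_n}{\sqrt2}\Big)
=\sum_k 2^{-|k|/2}\Big(\sum_{\alpha\in E_k}a_\alpha\Big)w^k .
\]
Here $k=(k_1,\dots,k_n)$ is a multi-index, $|k|=k_1+\dots+k_n$, and $E_k$
is the set of multi-indices $\alpha$ with $\alpha_{2j-1}+\alpha_{2j}=k_j$
for all $j$. The sets $E_k$ are disjoint, and $E_k$ has
$\prod_j(k_j+1)\le2^{|k|}$ elements. By the Cauchy--Schwarz inequality,
\begin{equation}\label{contraction}
\|Tf\|_2^2=\sum_k2^{-|k|}\Big|\sum_{\alpha\in E_k}a_\alpha\Big|^2
\le\sum_\alpha|a_\alpha|^2=\|f\|_2^2 .
\end{equation}

Now take
\[
\psi(z)=\prod_{j=1}^n\frac{z_{2j-1}+z_{2j}}{\sqrt2}
=2^{-n/2}\sum_{\alpha\in E_{(1,\dots,1)}}z^\alpha .
\]
Then $\langle f,\psi\rangle$ is the coefficient of $w_1\cdots w_n$ in $Tf$.
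Since $T(fg)=Tf\cdot Tg$, we get
\[
|\langle fg,\psi\rangle|=|\langle Tf\cdot Tg,\,w_1\cdots w_n\rangle|
\le\|Tf\|_2\|Tg\|_2\le\|f\|_2\|g\|_2
\]
for all holomorphic polynomials $f$ and $g$. Thus $\|H_\psi\|\le1$.

Finally, the factors of $\psi$ depend on separate variables, so
$\|\psi\|_2=1$ and
\[
\|\psi\|_1=\Big(\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{|1+e^{it}|}{\sqrt2}\,dt\Big)^n=\Big(\frac{\sqrt8}{\pi}\Big)^n .
\]
Every bounded $\varphi$ with $P_+\varphi=\psi$ satisfies
$1=\langle\psi,\psi\rangle=\langle\psi,\varphi\rangle
\le\|\psi\|_1\|\varphi\|_\infty$. Hence
$C_d\ge(\pi/\sqrt8)^n=(\pi^2/8)^{d/4}$.
\end{proof}

The substitution also yields the weak factorization version of the theorem
directly, with no use of Hankel forms or duality. Suppose that
$\psi=\sum_jg_jh_j$ with $g_j$, $h_j$ in $H^2(\D^d)$. Since
$T\psi=w_1\cdots w_n$, inequality \eqref{contraction} gives
\[
1=\|T\psi\|_1\le\sum_j\|Tg_j\|_2\|Th_j\|_2\le\sum_j\|g_j\|_2\|h_j\|_2 .
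\]
No weak factorization of $\psi$ is therefore better than $\psi\cdot1$, and
the weak product norm of $\psi$ equals $(\pi^2/8)^{d/4}\|\psi\|_1$. (A
remark on weak factorization in the arXiv version of \cite{OS} has the
exponent $d/2$. This appears to be a misprint, since the norms computed
there also give $d/4$.)

\end{document}
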